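\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\out}{\mathrm{out}}
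\newcommand{\inc}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quadratic Klein-Gordon equations with optimal data]{On $1$d quadratic Klein-Gordon equations with a potential: optimal weights and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one dimensional Klein-Gordon equations with a potential and with non-localized quadratic and cubic terms, under the spectral assumptions of Germain, Pusateri and Zhang. We show that the $t^{-1/2}$ decay estimate holds for small data in a weighted Sobolev space if and only if the regularity is at least $3/2$ and the reciprocal of the weight is square integrable. For such data we also prove modified scattering, and we show that every Sobolev norm which is initially finite stays bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Assumptions and main theorem}
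This article concerns real solutions of
\begin{equation}\label{KG}
(\p_t^2-\p_x^2+V+1)u=a(x)u^2+b(x)u^3,\qquad (u,\p_tu)(0)=(u_0,u_1).
\end{equation}
The coefficients are real, and $V$, $a'$, $b'$ are Schwartz functions. The limits of $a,b$ at $\pm\infty$ are denoted $a_\pm,b_\pm$. We set $H=-\p_x^2+V$ and $B=\sqrt{H+1}$. The spectral hypothesis is that of Germain, Pusateri and Zhang \cite{GPZ}.

\begin{assumption}\label{A}
$H$ has no eigenvalues, and one of the following holds:
\begin{itemize}
\item $V$ is generic, that is, $Hh=0$ has no bounded solution $h\ne0$.
\item $V$ and $b$ are even, $Hh=0$ has a bounded solution $h\neq0$, and $a,u_0,u_1$ have the parity opposite to that of $h$.
\end{itemize}
\end{assumption}

Let $\om(\xi)=\langle\xi\rangle$, $D=-i\p_x$ and $\La=\om(D)$. We measure the data in the Agmon-H\"ormander norm \cite{AH}
$$
\|h\|_{\cB^s}=\sum_{k\ge0}2^{k/2}\|\La^sh\|_{L^2(\Omega_k)},\qquad \Omega_0=\{|x|\le1\},\quad \Omega_k=\{2^{k-1}<|x|\le2^k\}.
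$$
Below, $\cU$ is the inverse distorted Fourier transform \eqref{U}, and $\gamma_\pm=\frac38b_\pm+\frac5{12}a_\pm^2$.

\begin{thm}\label{main}
Suppose that Assumption \ref{A} holds, and let $s\ge3/2$. There is $\e_0>0$ such that, if
$$\|u_0\|_{\cB^s}+\|u_1\|_{\cB^{s-1}}=\e\le\e_0,$$
then \eqref{KG} has a unique global solution, and $\phi=u+iB^{-1}\p_tu\in C(\R;H^s)$ has the following properties.
\begin{itemize}
\item[(i)] For $0\le r\le s-3/2$ and $t\in\R$, we have $\|B^r\phi(t)\|_{L^\infty}\ls\e\langle t\rangle^{-1/2}$.
\item[(ii)] For every $N\ge s$, we have $\sup_t\|\phi(t)\|_{H^N}\ls_N\|\phi(0)\|_{H^N}+\e$.
\item[(iii)] There are $\eta>0$ and $W=(W_+,W_-)$, with $\om^sW\in L^2\cap L^\infty(\R_+)$, such that for $t\ge1$
$$
\Big\|\phi(t)-\cU\Big[\big(e^{-it\om+i\gamma_\pm\om^2|W_\pm|^2\log t}\,W_\pm\big)_\pm\Big]\Big\|_{H^s}\ls\e^2t^{-\eta}.
$$
\end{itemize}
\end{thm}

The hypothesis on the data is optimal in the following sense. A \emph{weight} is a continuous function $\varrho>0$ with $\varrho(x+y)\le C\langle y\rangle^C\varrho(x)$. We write $\|h\|_{H^r(\varrho)}=\|\varrho\La^rh\|_{L^2}$.

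\begin{thm}\label{sharp}
Suppose that Assumption \ref{A} holds. Let $s\ge1$, and let $\varrho$ be an even weight which is nondecreasing in $|x|$. The estimate
\begin{equation}\label{dec}
\|u(t)\|_{L^\infty}\ls\langle t\rangle^{-1/2}\big(\|u_0\|_{H^s(\varrho)}+\|u_1\|_{H^{s-1}(\varrho)}\big)
\end{equation}
holds for all solutions of \eqref{KG} whose data are small enough in this norm if and only if
$$s\ge3/2\qquad\text{and}\qquad 1/\varrho\in L^2(\R).$$
\end{thm}

For instance, the weight $\jx^{1/2}\log^\alpha(2+|x|)$ suffices exactly when $\alpha>1/2$.

\subsection{Relation to \cite{GPZ}}
The main theorem of \cite{GPZ}, like the earlier theorem of Germain and Pusateri \cite{GP}, assumes that $\|h\|_{H^4}+\|\jx h\|_{H^1}$ is small, where $h=(Bu_0,u_1)$. It gives $t^{-1/2}$ decay of $B\phi$ and the bound $\|\phi(t)\|_{H^5}\ls\e\langle t\rangle^{p_0}$ with $p_0>0$. By interpolation,
$$\|h\|_{\cB^{3/2}}\ls\|\jx^{5/6}\La^{3/2}h\|_{L^2}\ls\|h\|_{H^4}^{1/6}\|\jx h\|_{H^1}^{5/6}.$$
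Thus the case $s=5/2$, $N=5$ of Theorem \ref{main} contains that result, with $p_0=0$. Part (ii) also propagates arbitrary Sobolev regularity, a difficulty pointed out in \cite[Section 1.3]{GP}. The asymptotics in (iii) are in $L^2$, whereas \cite{GP,GPZ} obtain pointwise asymptotics in frequency for their data.

From \cite{GPZ} we take the observation that the generalized eigenfunctions vanish at zero frequency, which improves local decay. The weighted estimate is different. In \cite{GPZ} the weighted norm of the profile may grow like a small power of $t$, and in $\cB^s$ there is no room for such a loss. We show instead that the part of the profile at distance $R$ from the origin does not grow at all before time $R^2$. The reason is that the equation linearized around the part at distance $\ls\sqrt t$ almost conserves the $L^2$ norm of waves which start much farther away (Lemma \ref{key}). After time $R^2$, the part at distance $R$ is governed by the asymptotic ODE, which conserves the modulus.

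\subsection{Background}
For $V=0$ and constant coefficients, decay and modified scattering were proved by Delort \cite{De} for compactly supported data. Hayashi and Naumkin \cite{HN2} and Stingo \cite{St} treated data with the weight $\jx$. Hou, Tao and Yin \cite{HTY} considered a space with the same spatial weight as $\cB^s$ and many derivatives. For general constant coefficient semilinear terms, for which blow-up can occur, they reached times $e^{c/\e^2}$. For the cubic Schr\"odinger equation, the weights $\jx^\alpha$ with $\alpha>1/2$ go back to \cite{HN1}.

When Assumption \ref{A} fails, a zero energy resonance may slow down the decay \cite{LLS,LLSS}, and an internal mode changes the dynamics; see \cite{CDKP} for recent work. We do not address these cases. Nor do we decide whether $\cB^s$ can be replaced by an unweighted space based on $L^1$.

The proof uses several classical tools: Shatah's normal form \cite{Sh}, Klainerman's Lorentz vector field \cite{Kl}, Peetre's $K$-functional, Kato smoothing, frequency envelopes \cite{Ta}, and the reduction to an ODE as in \cite{HN1,HN2}.

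\subsection*{Notation}
We write $\|\cdot\|$ for $L^2$ norms, $\cF h=\hat h$ for the unitary Fourier transform, $v=\om'=\xi/\om$, and $\cL=\p_t+i\La$. Let $\varphi$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We set $P_{\le\la}=\varphi(D/\la)$, $P_1=P_{\le1}$, and $P_\la=P_{\le\la}-P_{\le\la/2}$ for $\la\ge2$. Sums over $\la,L,R,T$ run over $\{1,2,4,\dots\}$. Nonlinear operations on $\C^2$-valued functions act componentwise.

A small constant $\delta=\delta(s)>0$ is fixed in Section \ref{secODE}. Implicit constants may depend on $V,a,b,s,\delta$, but the exponents in factors $L^C$ never depend on $\delta$.

We use standard facts on weighted spaces \cite[Chapter 4]{ET}. We have $\|h\|_{H^r(\varrho)}^2\approx\sum\la^{2r}\|\varrho P_\la h\|^2$. Multiplication by $q$ maps $H^r(\varrho_1)$ to $H^r(\varrho_2)$ if $|\p^jq|\ls_j\varrho_1/\varrho_2$ for all $j\geq 0$. The bounds depend on the weights only through the constant $C$ in their definition. We abbreviate $H^r_\pm=H^r(\jx^{\pm3})$.

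\subsection{Organization of the article}
Sections \ref{secspec} and \ref{seclin} contain the linear theory, and Section \ref{secquad} contains the multilinear estimates. The equation for the profile and the bootstrap are set up in Section \ref{secboot}. Section \ref{secdyad} proves a weighted estimate on one dyadic time interval, and Section \ref{secODE} extracts the asymptotic ODE. The almost conservation law is in Section \ref{seckey}. Both theorems are proved in Section \ref{secend}.

\section{Spectral theory in dimension one}\label{secspec}

\subsection{Linear scattering theory}
The following facts can be found in \cite{DT}, \cite[Section 3]{GP} and \cite[Section 2]{GPZ}. The Jost solutions $e_\pm(x,\xi)=e^{\pm ix\xi}m_\pm(x,\xi)$ of $He=\xi^2e$ satisfy $\overline{e_\pm(x,\xi)}=e_\pm(x,-\xi)$ and
\begin{gather}
\label{jost}|\p_x^j\p_\xi^k(m_\pm-1)|\ls_{j,k,n}\jx^{-n}\om^{-1-k}\quad\text{for }\pm x\ge-1,\\
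\label{scat}\mathsf t(\xi)e_\mp(x,\xi)=e_\pm(x,-\xi)+\mathsf r_\pm(\xi)e_\pm(x,\xi).
\end{gather}
The matrix
$$S=\begin{pmatrix}\bar{\mathsf r}_+&\bar{\mathsf t}\\ \bar{\mathsf t}&\bar{\mathsf r}_-\end{pmatrix}$$
is smooth and unitary, with $|S'|\ls\om^{-2}$. For generic $V$, $(\mathsf t(0),\mathsf r_\pm(0))=(0,-1)$. For even $V$, $\mathsf r_+=\mathsf r_-$, and this pair equals $(1,0)$ if there is an even resonance and $(-1,0)$ if there is an odd one. The map
\begin{equation}\label{U}
\cU f(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\Big(\overline{\mathsf t(\xi)e_-(x,\xi)}f_+(\xi)+\overline{\mathsf t(\xi)e_+(x,\xi)}f_-(\xi)\Big)d\xi
\end{equation}
is unitary from $L^2(\R_+;\C^2)$ onto $L^2(\R)$. It satisfies $B\,\cU=\cU\om$ and $\|\cU f\|_{H^r}\approx\|\om^rf\|$.

\subsection{Reduction to flat waves}
Define $Af$ on $\R$ by $Af(\xi)=f(\xi)$ and $Af(-\xi)=S(\xi)f(\xi)$ for $\xi>0$. For a function $h$ on $\R$, write $\vec h(x)=(h(x),h(-x))$. Fix a smooth $\chi$ with $\chi=0$ on $x\le-1$ and $\chi(x)+\chi(-x)=1$. By \eqref{scat}, $h=\cU f$ equals $(2\pi)^{-1/2}\int_\R e_\pm(x,\xi)(Af)_\pm\,d\xi$ for either sign. Hence
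\begin{equation}\label{fold}
\chi\vec h=(\chi+\cK)\cF^{-1}Af,
\end{equation}
where $\cK$ is the pseudodifferential operator with symbol $\chi(x)\operatorname{diag}(m_\pm(\pm x,\xi)-1)$.

Call an operator \emph{local of order $\alpha$} if it maps $H^{r+\alpha}(\jx^{-n})$ to $H^r(\jx^n)$ for all $r,n$. By \eqref{jost} and the pseudodifferential calculus, $\cK$ and $\cK^*$ are local of order $-1$, and $[\La^\alpha,q]$ is local of order $\alpha-1$ if $q'$ is Schwartz. In particular,
\begin{equation}\label{comm}
\|[\La^\alpha,\chi]G\|\ls L^C\|G\|_\infty\quad\text{if $\hat G$ is supported in }|\xi|\ls L.
\end{equation}
The operator $B^\alpha-\La^\alpha$ is also local of order $\alpha-1$. Indeed, \eqref{fold} gives
$$\chi\,\overrightarrow{(B^\alpha-\La^\alpha)h}=[\chi+\cK,\La^\alpha]\cF^{-1}Af+[\La^\alpha,\chi]\vec h,$$
so this operator maps $H^{r+\alpha-1}$ to $H^r(\jx^{2n})$ for all $r,n$. It is symmetric, and the claim follows by duality and interpolation.

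Let $\E=\C^2$ in the generic case. Otherwise let $\E=\C(1,1)$ for even data and $\E=\C(1,-1)$ for odd data. From now on all functions on $\R_+$ take values in $\E$, which corresponds under $\cU$ to the parity of the solution. The matrix $S$ preserves $\E$, and Assumption \ref{A} gives
\begin{equation}\label{S0}
S(0)=-\mathrm{Id}\quad\text{on }\E.
\end{equation}
The adjoint of $A$ is $A^*h(\xi)=\pi_\E(h(\xi)+S(\xi)^*h(-\xi))$, where $\pi_\E$ is the orthogonal projection. By \eqref{S0}, $A^*$ maps $H^1(\R)$ to $H^1_0=H^1_0(\R_+)$. Also, $A$ maps $H^1_0$ to $H^1(\R)$. With $A_0=A$ and $A_1=\operatorname{sgn}(\xi)A$, we have on these spaces
\begin{equation}\label{A1}
\|(Af)'-A_1f'\|\ls\|f\|,\qquad\|(A^*h)'-A_1^*h'\|\ls\|h\|.
\end{equation}
Since $\langle h,k\rangle=\langle\chi\vec h,\vec k\rangle$, the adjoint of \eqref{fold} is, for $k$ with the parity of the solution,
\begin{equation}\label{unfold}
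\cU^{-1}k=A^*\cF(\chi+\cK^*)\vec k.
\end{equation}

\section{Linear decay estimates}\label{seclin}

\subsection{Measuring localization}
For $g\in L^2(\R_+)$ and real $R\ge1$, let
$$K_R(g)^2=\min_{k\in H^1_0}\big(\|g-k\|^2+R^{-2}\|k'\|^2\big).$$
The minimizer is $Q_Rg=(1-R^{-2}\p_\xi^2)^{-1}g$, the convolution of the odd extension of $g$ with $\frac R2e^{-R|\xi|}$. If $g^\sharp(x)$ is the sine transform of $g$, then $Q_R$ multiplies $g^\sharp$ by $R^2/(R^2+x^2)$, and $K_R(g)=\|x(R^2+x^2)^{-1/2}g^\sharp\|$. Splitting $g=Q_Rg+(g-Q_Rg)$ and using Hardy's inequality, we find
\begin{equation}\label{K1}
K_R(qg)\ls\big\||q|+|\xi q'|\big\|_\infty K_R(g),\qquad K_R(|g|^2g)\ls\|g\|_\infty^2K_R(g).
\end{equation}
From $\|g\|_\infty\ls\|g^\sharp\|_{L^1}$ and Cauchy-Schwarz we get, for $k\in H^1_0$, $R'\approx R$ and $\ell\ge1$,
\begin{gather}
\label{K2}\|Q_Rg\|_\infty\ls R^{\frac12}\|g\|,\quad\|k-Q_Rk\|_\infty\ls R^{-\frac12}\|k'\|,\quad\|(Q_{R'}-Q_R)g\|_\infty\ls R^{\frac12}K_R(g),\\
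\label{K3}\|Q_\ell g\|_\infty\ls\|g\|+\sum_{R\le\ell}R^{\frac12}K_R(g),\qquad\|g-Q_\ell g\|_\infty\ls\sum_{R\ge\ell}R^{\frac12}K_R(g).
\end{gather}
We pass between profiles and flat waves by
$$w[g]=e^{-it\La}\cF^{-1}(\om^{-s}Ag),\qquad\cP_tG=\om^se^{it\om}A^*\hat G.$$
The positive and negative frequency parts of $w[g]$ are denoted $w^\out[g]$ and $w^\inc[g]$. For $T\ge1$, the functions $\varrho_{T,R}=\min(1,(T+|x|)/R)$ are weights with uniform constants, and for $|t|\le2T$
\begin{equation}\label{K4}
\|w[g]\|_{H^s(\varrho_{T,R})}\ls K_R(g)+\min(1,T/R)\|g\|,\qquad K_R(\cP_tG)\ls\|G\|_{H^s(\varrho_{T,R})}.
\end{equation}
For the first bound, split $g$ as above. For the second, split $\La^sG$ at $|x|=R$.

\subsection{Pointwise and local decay}
Given $t\ge1$, let $\la_R=(\sqrt t/R)^{1/6}$. Set $h^R=(1-\varphi(\xi/\la_R))h$ if $R\le\sqrt t$, and $h^R=h$ otherwise.

\begin{lem}[Pointwise decay]\label{disp}
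For $t\ge1$ and $x\in\R$,
\begin{multline*}
t^{\frac12}\Big|\int_0^\infty e^{i(x\xi-t\om)}\om^{-\frac32}h\,d\xi\Big|\ls\|h\|+\|h\|_\infty\\
+\sum_RR^{\frac12}K_R(h^R)+\sum_{R\le\sqrt t}\Big(\frac R{\sqrt t}\Big)^{\frac14}R^{\frac12}K_R(h).
\end{multline*}
\end{lem}

\begin{proof}
We first check the classical bound, uniform over intervals $I$,
\begin{equation}\label{ker}
\Big|\int_Ie^{i(x\xi-t\om)}\om^{-3/2}d\xi\Big|\ls t^{-1/2}.
\end{equation}
By van der Corput's lemma, each dyadic piece $\om\approx\la$ contributes $O(t^{-1/2})$. Since $1-|v|\approx\la^{-2}$, we have $|x-tv|\gtrsim t\la^{-2}$ on all but $O(1)$ pieces. Those pieces contribute $O(\min(\la^{-1/2},\la^{1/2}/t))$, which sums to $O(t^{-1/2})$.

Denote the integral in the lemma by $\mathcal I[h]$. For $k\in H^1_0$, extended by zero, we claim that
\begin{equation}\label{two}
|\mathcal I[k]|\ls t^{-1/2}\|k\|^{1/2}\|k'\|^{1/2},\qquad|\mathcal I[k]|\ls t^{-1/2}\|k\|_\infty+t^{-3/4}\|\om^{3/2}k'\|.
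\end{equation}
The first bound follows from \eqref{ker} and $\|\hat k\|_{L^1}\ls\|k\|^{1/2}\|k'\|^{1/2}$. For the second, let $\xi_0\in[-\infty,\infty]$ minimize $|x-tv|$. On each side of $\xi_0$, integrate by parts using the primitive $\mathcal J$ of $e^{i(x\xi-t\om)}\om^{-3/2}$ which vanishes at the end opposite to $\xi_0$. By \eqref{ker} and the first derivative test, $|\mathcal J|\ls\min(t^{-1/2},|x-tv|^{-1})$. As $dv=\om^{-3}d\xi$, this gives $\|\om^{-3/2}\mathcal J\|\ls t^{-3/4}$, and \eqref{two} follows.

Let $\Delta_1=Q_1$ and $\Delta_R=Q_R-Q_{R/2}$. Then $h=h_1+h_2$, where
$$h_1=\sum_R\Delta_Rh^R,\qquad h_2=\sum_{R\le\sqrt t}\Delta_R\big(\varphi(\xi/\la_R)h\big).$$
For $R\ge2$ we have $\|\Delta_Rk\|+R^{-1}\|(\Delta_Rk)'\|\ls K_R(k)$. Thus $t^{1/2}|\mathcal I[h_1]|+\|h_1\|_\infty\ls\|h\|+\sum R^{1/2}K_R(h^R)$, which also controls $\|h_2\|_\infty-\|h\|_\infty$. Since the kernel of $Q_R$ decays exponentially,
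$$\|\om^{3/2}h_2'\|\ls\sum_{R\le\sqrt t}\la_R^{3/2}RK_R(h)=t^{1/4}\sum_{R\le\sqrt t}(R/\sqrt t)^{1/4}R^{1/2}K_R(h).$$
Apply the second bound in \eqref{two} to $h_2$.
\end{proof}

\begin{lem}[Local decay and smoothing]\label{loc}
For $t\ge1$, we have $\|w[g]\|_{H^s_-}\ls K_t(g)+t^{-1}\|g\|$. If $T\geq 1$, $I\subset[T,2T]$ and $k=\int_I\cP_tE(t)\,dt$, then
$$\|\om^{r-s}k\|\ls\|E\|_{L^2(I;H^r_+)},\qquad K_R(k)\ls\min(1,T/R)\|E\|_{L^2(I;H^s_+)}.$$
\end{lem}

\begin{proof}
By \eqref{S0}, on $\E$ we can write $e^{ix\xi}+e^{-ix\xi}S(\xi)=\sqrt{2\pi}\,v(\xi)q(x,\xi)$ with $|q|+|\p_\xi q|\ls\jx^2$. For $g\in H^1_0$, integration by parts gives
$$\La^sw[g]=\frac1{it}\int_0^\infty e^{-it\om}\p_\xi(qg)\,d\xi.$$
Cauchy-Schwarz on $\xi\le1$ and Plancherel on $\xi\ge1$ give $\|w[g]\|_{H^s_-}\ls t^{-1}\|g\|_{H^1}$. Apply this to $Q_tg$, and use the $L^2$ bound for $g-Q_tg$.

Dually, $|\om^{r-s}k(\xi)|\ls v(\xi)\|\int_Ie^{it\om(\xi)}E\,dt\|_{H^r_+}$. Since $v^2d\xi\le d\om$, Plancherel in $t$ gives the first bound on $k$. When $\p_\xi$ falls on $e^{it\om}$, the same bound holds with a factor $T$. When it falls elsewhere, Minkowski's inequality costs $T^{1/2}$. Hence $k\in H^1_0$ and $\|k'\|\ls T\|E\|_{L^2H^s_+}$.
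\end{proof}

\subsection{Asymptotics of free waves}

\begin{lem}\label{inout}
For $t\ge0$ and $\ell\ge1$, we have $\|w^\inc[g]\|_{L^2(x>\ell)}+\|w^\out[g]\|_{L^2(x<-\ell)}\ls K_\ell(g)$.
\end{lem}

\begin{proof}
By reflection and \eqref{K1}, it suffices to bound $\int_0^\infty e^{-i(x\xi+t\om)}k\,d\xi$ in $L^2(x>\ell)$ by $\ell^{-1}\|k'\|$, for $k\in H^1_0$. Integration by parts replaces $k$ by $-i$ times
$$\p_\xi\frac k{x+tv}=\int_0^\infty e^{-\alpha x}e^{-\alpha tv}\Big(k'-\alpha tv\,\frac{v'k}v\Big)d\alpha.$$
Now use Plancherel for each $\alpha$, the bound $e^{-\alpha x}\le e^{-\alpha\ell}$, and Hardy's inequality $\|v'k/v\|\ls\|k'\|$.
\end{proof}

With $\rho=\sqrt{t^2-x^2}$, define the $L^2$ isometry
$$\cD_th(x)=\mathbf 1_{|x|<t}\,e^{-i\pi/4}t^{-1/2}e^{-i\rho}(\om^{3/2}h)(x/\rho).$$

\begin{lem}\label{stat}
If $h$ is supported in $|\xi|\ls L$ and $t\ge1$, then $\|e^{-it\La}\cF^{-1}h-\cD_th\|\ls L^Ct^{-1/2}\|h\|_{H^1}$.
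\end{lem}

\begin{proof}
Let $h$ be smooth, and call the difference $d$. In the coordinates $t=\rho\cosh y$, $x=\rho\sinh y$, we have $\cD_th=\rho^{-1/2}e^{-i\rho}k(y)$ with $k=e^{-i\pi/4}\cosh y\,h(\sinh y)$. Therefore
$$(\p_t^2-\p_x^2+1)d=\rho^{-5/2}e^{-i\rho}(k''-k/4)=O_{L^2}(L^Ct^{-2}\|h\|_{H^2}).$$
By stationary phase, $\|d\|+\|\p_td\|\to0$ as $t\to\infty$. The energy estimate in $L^2\times H^{-1}$ then gives $\|d\|\ls L^Ct^{-1}\|h\|_{H^2}$. For general $h$, apply this to its mollification at scale $t^{-1/2}$, and bound the rest in $L^2$.
\end{proof}

Free waves $z,\tilde z$, that is, solutions of $\cL z=0$, also satisfy
\begin{equation}\label{str}
\|P_{\le L}z\|_{L^4_tL^\infty_x}\ls L\|z(0)\|,\qquad\|P_\la\tilde z\,P_\mu z\|_{L^2_{t,x}}\ls\mu\|\tilde z(0)\|\|z(0)\|\quad(\la\ge16\mu).
\end{equation}
The first is the Strichartz estimate given by \eqref{ker} and $TT^*$. The second is Plancherel's theorem in $(t,x)$, since the two group velocities differ by $\gtrsim\mu^{-2}$.

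\section{The quadratic symbol}\label{secquad}

Write $h^{(+)}=h$ and $h^{(-)}=\bar h$. Let $\cN(h_1,h_2)$ be the sum, over $\iota_1,\iota_2=\pm$, of the bilinear multipliers acting on $h_1^{(\iota_1)},h_2^{(\iota_2)}$ with symbols
$$n_{\iota_1\iota_2}=\frac1{4\om(\om-\iota_1\om_1-\iota_2\om_2)},\qquad\om_j=\om(\xi_j),\quad\om=\om(\xi),\quad\xi=\xi_1+\xi_2.$$
Here the symbol $1$ stands for the product. The operator $\cN$ is symmetric, commutes with reflection, and satisfies
\begin{equation}\label{NF}
\cL\,\cN(h,h)=i\La^{-1}(\Re h)^2+2\cN(h,\cL h).
\end{equation}
Rationalizing the denominator gives
\begin{equation}\label{sym}
4n_{\iota_1\iota_2}=\frac{1-2\xi_1\xi_2-2\iota_1\iota_2\om_1\om_2-\om^{-1}\big[\iota_1\om_1(1+2\xi\xi_2)+\iota_2\om_2(1+2\xi\xi_1)\big]}{3+4(\xi_1^2+\xi_1\xi_2+\xi_2^2)}.
\end{equation}

We say that a translation invariant, real multilinear operator $M$ has \emph{dyadic bound} $\mathfrak m(\la_0,\dots,\la_n)$ if each $P_{\la_0}M(P_{\la_1}h_1,\dots,P_{\la_n}h_n)$ is a sum, over the signs $\iota_j$, of terms
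\begin{equation}\label{kern}
\int k(y)\prod_jP_{\la_j}h_j^{(\iota_j)}(x-y_j)\,dy,\qquad\int\langle y\rangle^l|k(y)|\,dy\ls_l\mathfrak m\quad\text{for all }l.
\end{equation}
Such a piece vanishes unless $\la_0\ls L:=\max_{j\ge1}\la_j$. We write $M^L$ for the sum of the pieces with a given $L$, $M(h)$ for $M(h,\dots,h)$, and $dM(h)z$ for the real differential of $M(h)$ in the direction $z$.

In \eqref{sym}, treat $\om^{-1}$ and $\xi/\om$ as multipliers on the output. The remaining factors are symbols in each of $\xi_1,\xi_2$, of size $\la_1\la_2/L^2$. So $\cN$ has dyadic bound $\la_1\la_2/L^2$. We combine this with H\"older's inequality in \eqref{kern} and with $\|\varrho P_\la h\|_\infty\ls\la^{-1/2}\|h\|_{H^1(\varrho)}$, putting the highest frequency in $L^2$. For $r\ge1$ we obtain
\begin{gather}
\label{N1}\|\cN(h_1,h_2)\|_{H^r(\varrho_1\varrho_2)}\ls\|h_1\|_{H^r(\varrho_1)}\|h_2\|_{H^1(\varrho_2)}+\|h_1\|_{H^1(\varrho_1)}\|h_2\|_{H^r(\varrho_2)},\\
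\label{N2}\|\cN(h,h)\|_{H^{r+1/4}(\varrho)}\ls\|h\|_{H^r(\varrho)}\|h\|_{H^1},\qquad\|\cN(h,h)\|_{H^{s-1/2}}\ls\|h\|_{H^s}|h|_*,
\end{gather}
where $|h|_*=\sup_\la\la^{-6\delta}\|P_\la h\|_\infty$. The bound \eqref{N1} holds for the ordinary product too.

Call $M$ \emph{regular} if it has dyadic bound $\la_0^{-1}(\log2L)^C$. The operators $\La^{-1}(h_1h_2h_3)$ and $\cN(h_1,i\La^{-1}(h_2\cdots h_n))$ are regular. For the latter, if $\mu$ is the frequency of $h_2\cdots h_n$, use $\la_1/\max(\la_1,\mu)^2\ls\la_0^{-1}$. Inserting $\cN$ in one slot of a regular operator costs one more logarithm, so the result is again regular. For the finitely many regular operators used below, for $r\ge1$ and $\delta$ small, the same argument as above gives
\begin{equation}\label{M1}
\begin{gathered}
\|M^L(h_1,\dots,h_n)\|_{H^r(\varrho)}\ls L^{-9/10}\sum_j\|h_j\|_{H^r(\varrho)}\prod_{l\ne j}|h_l|_*,\\
\|\chi'M^L(h)\|_{H^s}\ls L^{-9/10}\|h\|_{H^s_-}^n.
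\end{gathered}
\end{equation}

\section{The main nonlinear decomposition and bootstrap}\label{secboot}

The equation is autonomous and reversible, so we place the data at $t=1$ and consider $t\ge1$. The conserved energy is coercive near zero. Standard local theory therefore gives a unique global solution with $\|\phi(t)\|_{H^1}\ls\e$, and its parity and Sobolev regularity persist.

\subsection{The equation for the renormalized profile}
Define
$$\psi=\phi-a\,\cN(\phi,\phi),\qquad g=\om^se^{it\om}\cU^{-1}\psi,\qquad w=w[g].$$
By \eqref{fold}, $\chi\vec\psi=(\chi+\cK)w$. For $\varrho\in\{1,\jx^{-3},\varrho_{T,R}\}$ and $r\ge1$, it follows that
\begin{equation}\label{phiw}
\|\phi\|_{H^r(\varrho)}\ls_r\|\psi\|_{H^r(\varrho)}\ls_r\|w\|_{H^r(\varrho)}.
\end{equation}
The first inequality follows from \eqref{N2}, by absorption when $r=1$ and then in steps of $1/4$. In particular it needs no smallness depending on $r$.

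On the components $\pm$, define the regular cubic operator
\begin{equation}\label{M3}
M_3(h)=ib_\pm\La^{-1}(\Re h)^3-2a_\pm^2\,\cN\big(h,i\La^{-1}(\Re h)^2\big).
\end{equation}
All its symbols are purely imaginary.

\begin{lem}\label{eqn}
We have
\begin{equation}\label{dtg}
\p_tg=\cP_t\big[\chi M_3(w)+\chi M_4(w)+\chi M_5(w,\vec\phi)+E\big].
\end{equation}
Here $M_4$ is a regular quartic operator, $M_5$ is a finite sum of regular operators of degree at least five, and $\|E\|_{H^r_+}\ls_r\|w\|_{H^r_-}\|w\|_{H^1_-}$ for $r\ge1$.
\end{lem}

\begin{proof}
Let $F=au^2+bu^3$, so that $(\p_t+iB)\phi=iB^{-1}F$. By \eqref{NF},
\begin{align*}
(\p_t+iB)\psi={}&ib\La^{-1}u^3-2a\,\cN(\phi,i\La^{-1}F)\\
&+i(B^{-1}a-a\La^{-1})u^2+i(B^{-1}b-b\La^{-1})u^3-i(Ba-a\La)\cN(\phi,\phi)\\
&-2a\,\cN\big(\phi,i(\La-B)\phi+i(B^{-1}-\La^{-1})F\big).
\end{align*}
Apply \eqref{unfold}. The terms on the last two lines, and all terms containing $\cK^*$, are at least quadratic and contain a local operator of order at most $0$. By \eqref{N1} and \eqref{phiw}, they satisfy the bound stated for $E$.

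It remains to treat $\chi$ times the first line, evaluated at $\pm x$. The functions $a(\pm x)-a_\pm$ and $b(\pm x)-b_\pm$ decay rapidly as $x\to+\infty$, and $\chi$ vanishes for $x\le-1$. So \eqref{N1} lets us replace $a,b$ by $a_\pm,b_\pm$, up to terms of type $E$. This leaves $\chi$ times the sum of $M_3(\vec\phi)$ and a regular quartic term in $\vec\phi$. Now
$$\vec\phi=w+a_\pm\cN(\vec\phi,\vec\phi)+d,\qquad d=\cK w+(1-\chi)(\vec\psi-w)+(a(\pm x)-a_\pm)\cN(\vec\phi,\vec\phi).$$
For any $n$, if $\varrho=\jx^n$ on $x\ge0$ and $\varrho=\jx^{-6}$ on $x\le0$, then $\|d\|_{H^r(\varrho)}\ls\|w\|_{H^r_-}$. Thus the terms containing $d$ are again of type $E$. Substituting twice for $\vec\phi$ gives \eqref{dtg}.
\end{proof}

\subsection{Bootstrap and basic a priori bounds}
Define an envelope for the data by
$$c(R)=R^{-\delta}+\e^{-1}\sum_{k\ge0}\min\Big(\frac R{2^k},\frac{2^k}R\Big)^\delta2^{k/2}\big(\|\La^su_0\|_{L^2(\Omega_k)}+\|\La^{s-1}u_1\|_{L^2(\Omega_k)}\big).$$
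Then $c(R)/c(R')\le\max(R/R',R'/R)^\delta$ and $\sum_T(c(T)+c(\sqrt T))\ls1$. Set
$$\ka_R(t)=R^{-1/2}c(R)\max(1,\sqrt t/R)^\delta,\qquad\|h\|_{X_t}=\|h\|+\|h\|_\infty+\sup_{R\ge1}\frac{K_R(h)}{\ka_R(t)}.$$
Each $Q_R$ is a contraction on $X_t$. By \eqref{unfold}, \eqref{K4}, \eqref{N2} and \eqref{K3}, we have $\|g(1)\|_{X_1}\ls\e$.

\begin{prop}\label{boot}
If $\e_1$ is small and $\|g(t)\|_{X_t}\le\e_1$ on $[1,t_*]$, then $\|g(t)\|_{X_t}\ls\e+\e_1^{3/2}$ on $[1,t_*]$.
\end{prop}

On any bounded time interval, \eqref{dtg}, \eqref{K4} and \eqref{M1} give $K_R(\p_tg)\le C(K_R(g)+R^{-1})$, with $C$ independent of $R$. By Gronwall's lemma and \eqref{K3}, $g$ is locally Lipschitz in $X_1$. So Proposition \ref{boot} and continuity imply
\begin{equation}\label{glob}
\|g(t)\|_{X_t}\ls\e\quad\text{for all }t\ge1.
\end{equation}

Until the proposition is proved, we assume its hypothesis and work on $I=[T,2T]\cap[1,t_*]$, with $T$ dyadic. We write
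$$\ka_R=\ka_R(T),\qquad m=\min(R,T),\qquad\tau=(t_2-t_1)/T\quad\text{for }t_1\le t_2\text{ in }I.$$
Since $c(R)\ge R^{-\delta}$,
\begin{equation}\label{kap}
R^{-1}+T^{-1}\ka_R\ls m^{-1/2+\delta}\ka_R,\qquad\ka_R+m/R\ls m^{1/2+\delta}\ka_R.
\end{equation}
Lemmas \ref{disp} and \ref{loc} give, for $t\in[T,2T]$ and $\|h\|_{X_T}\le1$,
\begin{equation}\label{apr}
\|P_\la w^\out[h]\|_\infty+\|P_\la w^\inc[h]\|_\infty\ls T^{-\frac12}\la^{\frac32-s+6\delta},\qquad\|w[h]\|_{H^s_-}\ls T^{-\frac12}c(T).
\end{equation}
Indeed, at frequency $\la$ the first sum in Lemma \ref{disp} only involves $R$ with $\la_R\ls\la$, and for these $\ka_R\ls\la^{6\delta}R^{-1/2}c(R)$. By \eqref{fold} and \eqref{N2}, we also get $|\phi|_*\ls\e_1T^{-1/2}$.

For $n=3,4$, let $\cC_n^L(h)=\cP_t[\chi M_n^L(w[h])]$. From \eqref{K4}, \eqref{M1}, \eqref{phiw} and $\|E\|_{H^s_+}\ls\e_1^2T^{-1}c(T)^2$, we obtain
\begin{gather}
\label{triv}\|\cC_n^L(g)\|\ls\e_1^3T^{\frac{1-n}2}L^{-\frac9{10}},\qquad K_R(\cC_n^L(g))\ls\e_1^3T^{-1}L^{-\frac9{10}}(\ka_R+m/R),\\
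\label{lip}\|\p_tg\|\ls\e_1^2T^{-1},\qquad K_R(\p_tg)\ls\e_1^2T^{-1}(\ka_R+m/R).
\end{gather}
The remainder $\mathcal E=\int_{t_1}^{t_2}\cP_t[\chi M_5+E]\,dt$ satisfies
\begin{equation}\label{rem}
\|\mathcal E\|\ls\e_1^2T^{-1/2},\qquad K_R(\mathcal E)\ls\e_1^2\tau^{1/2}c(T)\ka_R.
\end{equation}
For $E$, this follows from Lemma \ref{loc} and $\min(1,T/R)T^{-1/2}c(T)\le\ka_R$. For $M_5$, the bounds \eqref{triv} hold with time factor $T^{-2}$, and $T^{-1}m^{1/2+\delta}\ls c(T)$.

\section{The weighted norm on a dyadic time interval}\label{secdyad}

\begin{prop}\label{crude}
For all $R\ge1$, all $L$, and $n=3,4$,
\begin{equation}\label{hol}
K_R(g(t_2)-g(t_1))\ls\e_1^2\tau^{1/3}\ka_R,\qquad K_R\Big(\int_{t_1}^{t_2}\cC_n^L(g)\,dt\Big)\ls\e_1^3L^{-1/7}\ka_R.
\end{equation}
\end{prop}

The gain in $L$ comes from transversality, through the next lemma.

\begin{lem}\label{tri}
Let $\sigma\in\{s,s-1\}$, and suppose that $\|h\|_{X_T}+T\|\p_th\|\ls\e_1$ on $I$. Let $z=e^{-it\La}p(t)$, with $\|p\|_{H^\sigma}\le1$ and $\|p(t_2)-p(t_1)\|_{H^\sigma}\le\tau^{1/3}$. Then
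$$\|dM_n^L(w[h])z\|_{L^4(I;H^\sigma)}\ls\e_1^2T^{-\frac34}T^{\frac{3-n}2}L^{-\frac17}.$$
\end{lem}

\begin{proof}
Suppose first that $p$ is constant. Consider a piece \eqref{kern} in which $z$ has frequency $\mu$. If $\mu>L/16$, put $z$ in $L^2$, bound the other factors by \eqref{apr}, and use $\la_0^{\sigma-1}L^{-\sigma}\ls L^{-1/2}$.

Otherwise, one factor $w[h]$ has frequency $L$. Write $h(t)=h(T)+\int_T^t\p_th$ and apply \eqref{str}. Uniformly in translations of the factors, we get $\|P_Lw[h]\,P_\mu z\|_{L^2_{t,x}}\ls\e_1L^{-s}\mu^{1-\sigma}$. Interpolating with the $L^\infty_tL^2_x$ bound from \eqref{apr} gives
$$\|P_Lw[h]\,P_\mu z\|_{L^4_tL^2_x}\ls\e_1T^{-1/4}L^{3/4-s+3\delta}\mu^{1/2-\sigma}.$$
Since $\sigma\ge1/2$ and $\la_0^{\sigma-1}\ls L^{s-1}$, the piece gains $L^{-1/4+C\delta}$. Summing over the pieces costs only logarithms of $L$.

For general $p$ we decompose into step functions, as in \cite{KT}. We can write $p=\sum_{j\ge0}p_j$, where $p_j$ is constant on each of $2^j$ intervals and $\|p_j\|_{H^\sigma}\ls2^{-j/3}$. The estimate for constant $p$ then gives the convergent sum $\sum2^{j/4-j/3}$.
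\end{proof}

Fix $R$, and let $g_1=Q_Rg$ and $w_1=w[g_1]$. Define
$$\zeta=(\zeta_0,\zeta_1)=(g-g_1,R^{-1}\p_\xi g_1),\qquad z_j=e^{-it\La}\cF^{-1}(\om^{j-s}A_j\zeta_j)\quad(j=0,1).$$
Let $\Pi$ be the orthogonal projection of $L^2\times L^2$ onto the orthogonal complement of $\{(-k,R^{-1}k'):k\in H^1_0\}$. Then $\zeta=\Pi(g,0)$. Moreover $K_R(h)=\|\Pi(h,0)\|$ for every $h$, and $\Pi(k,0)=\Pi(0,R^{-1}k')$ for $k\in H^1_0$.

Let $\cP^1_tG=\om^{s-1}e^{it\om}A_1^*\hat G$, and set
\begin{equation}\label{Y}
Y_n^L=\Big(\cP_t\Big[\chi\int_0^1dM_n^L(w_1+\theta z_0)z_0\,d\theta\Big],\ \cP^1_t\big[\chi\,dM_n^L(w_1)z_1\big]\Big).
\end{equation}

\begin{lem}\label{boost}
For $L\le m$ and $n=3,4$,
$$\Big\|\Pi\int_{t_1}^{t_2}\big[(\cC_n^L(g),0)-Y_n^L\big]dt\Big\|\ls\e_1^3\ka_RL^{-1/7}\big(m^{-1/3}+\tau c(T)\big).$$
\end{lem}

\begin{proof}
The first component of $Y_n^L$ equals $\cC_n^L(g)-\cC_n^L(g_1)$. Since $\cC_n^L(g_1)\in H^1_0$, it remains to compare $R^{-1}\p_\xi\cC_n^L(g_1)$ with the second component.

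Let $Z=x\p_t+t\p_x$ and $J=t\p_x-i\La x$. Then
$$e^{it\om}\widehat{JG}=\om\p_\xi(e^{it\om}\hat G),\qquad JG=ZG-\cL(xG).$$
Take $G=\chi M_n^L(w_1)$. By \eqref{A1},
\begin{equation}\label{Zid}
\p_\xi\cC_n^L(g_1)=\cP^1_tZG-\p_t\cP^1_t(xG)+O_{L^2}(\|G\|_{H^s}).
\end{equation}
Set $\Gamma=1+R\ka_R/T$. For $\delta$ small, \eqref{kap} gives $R^{-1}\Gamma L^{C\delta}\ls\ka_RL^{-1/7}m^{-1/3}$. So terms in \eqref{Zid} whose time integral is $O(\e_1^3\Gamma L^{C\delta})$ are acceptable. The last two terms are of this kind, by \eqref{M1} and $\|w_1\|_{H^s(\jx)}\ls\e_1T\Gamma$.

Since $Z[h(x-y)]=(Zh)(x-y)+y\,\p_th(x-y)$, we have
$$ZG=t\chi'M_n^L(w_1)+\chi\,dM_n^L(w_1)Zw_1+\chi\sum_jM_{n,j}^L(w_1,\dots,\p_tw_1,\dots,w_1),$$
where $M_{n,j}$ is the regular operator with kernels $y_jk(y)$. For the first term we use \eqref{M1}. We bound one factor by $\|w_1\|_{H^s_-}\ls T^{-1}\|g_1\|_{H^1}\ls\e_1T^{-1}R\ka_R$, and the others by \eqref{apr}. Its time integral is then $O(\e_1^3L^{-9/10}\tau c(T)R\ka_R)$, as required.

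Next, $Zw_1=Jw_1+v(D)w_1+x\,w[Q_R\p_tg]$. By \eqref{lip},
$$\|x\,w[Q_R\p_tg]\|_{H^s}\ls T\|\p_tg\|+RK_R(\p_tg)\ls\e_1^2\Gamma.$$
Together with \eqref{A1}, this gives $\|Zw_1-Rz_1\|_{H^{s-1}}+\|\p_tw_1\|_{H^{s-1}}\ls\e_1\Gamma$. Finally, for regular $M$ and $d$ in any slot,
$$\|M^L(d,w_1,\dots,w_1)\|_{H^{s-1}}\ls\e_1^2T^{-1}L^{C\delta}\|d\|_{H^{s-1}}.$$
To see this, put $d$ in $L^2$ and use \eqref{apr}: the input of frequency $L$ gains $L^{3/2-s+6\delta}$, while $\la_0^{s-2}\ls L^{s-3/2}$. Hence only $R\chi\,dM_n^L(w_1)z_1$ is left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crude}]
For $L>m$, \eqref{triv} and \eqref{kap} give the second bound in \eqref{hol}, with $L^{-1/3}$ in place of $L^{-1/7}$. Combining this with Lemma \ref{boost} and \eqref{rem}, we get
\begin{equation}\label{zeq}
\zeta(t_2)-\zeta(t_1)=\Pi\int_{t_1}^{t_2}\sum_{L\le m}(Y_3^L+Y_4^L)\,dt+O\big(\e_1^2\ka_R(m^{-1/3}+\tau^{1/2}c(T))\big).
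\end{equation}
Let $\mathcal H=\sup\tau^{-1/3}\|\zeta(t_2)-\zeta(t_1)\|$, which is finite by \eqref{lip}. By Lemma \ref{tri},
\begin{equation}\label{Yb}
\int_{t_1}^{t_2}\|Y_n^L\|\,dt\ls\e_1^2\tau^{3/4}T^{\frac{3-n}2}L^{-1/7}(\e_1\ka_R+\mathcal H).
\end{equation}
When $\tau\ge1/m$, we use \eqref{zeq} and \eqref{Yb}. When $\tau\le1/m$, \eqref{lip} bounds the increment by $C\e_1^2\tau m^{1/2+\delta}\ka_R\ls\e_1^2\tau^{1/3}\ka_R$. Thus $\mathcal H\ls\e_1^2(\ka_R+\mathcal H)$, and so $\mathcal H\ls\e_1^2\ka_R$. This is the first bound in \eqref{hol}. The second, for $L\le m$, now follows from \eqref{Yb} and Lemma \ref{boost}.
\end{proof}

\section{The resonant interaction}\label{secODE}

Let $\beta=\gamma_\pm\om^{2-2s}$ and $\beta_L=\vartheta_L\beta$, where $\vartheta_1=\varphi^3$ and $\vartheta_L=\varphi(\xi/L)^3-\varphi(2\xi/L)^3$. Since $s\geq 3/2$, we have $|\beta_L|+|\xi\beta_L'|\ls L^{-1}$.

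Call a symbol \emph{tame} if it is supported where all frequencies are $O(L)$ and its derivatives of each fixed order are $O(L^C)$. Its kernel then satisfies $\int\langle y\rangle|k|\,dy\ls L^C$. The symbols of $M_3^L$ are tame. Since $\om(\xi_1)+\om(\xi_2)-\om(\xi_1+\xi_2)\gtrsim1/L$ for frequencies $O(L)$, on their support
\begin{equation}\label{nonres}
\Big|\om(\xi_1+\xi_2+\xi_3)-\sum_{j}\iota_j\om(\xi_j)\Big|\gtrsim1/L\quad\text{unless }\iota_1+\iota_2+\iota_3=1.
\end{equation}

\begin{lem}\label{ode}
For $N\ge s$ there is $C=C(N)$ such that
$$\Big\|\om^{N-s}\int_{t_1}^{t_2}\Big(\cC_3^L(g)-\frac it\beta_L|g|^2g\Big)dt\Big\|\ls_N\e_1^3L^C\ka_{\sqrt T}.$$
\end{lem}

\begin{proof}
Since $T^{-1/2}\ls\ka_{\sqrt T}$, errors $O(\e_1^3L^CT^{-3/2})$ in the integrand are acceptable. By \eqref{comm} and \eqref{apr}, we may therefore replace $\La^N\chi M_3^L(w)$ by $\chi\La^NM_3^L(w)$.

Let $M$ be a term of $\La^NM_3^L$ with $\sum\iota_j\ne1$. Dividing its symbol by $i$ times the phase in \eqref{nonres}, we get an operator $\tilde M$ with tame symbol, and
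$$\chi M(w)=\cL(\chi\tilde M(w))-i[\La,\chi]\tilde M(w)-\chi\,d\tilde M(w)\cL w.$$
The first term integrates to boundary terms of size $O(\e_1^3L^CT^{-1})$. The other two are acceptable by \eqref{comm} and \eqref{lip}.

For the terms with $\sum\iota_j=1$, we need the coefficient of $|\alpha|^2\alpha e^{ix\xi}$ in $M_3(\alpha e^{ix\xi})$. For real $q$, the operator $\cN(h,i\La^{-1}q)$ acts on $(h^{(\iota)},q)$ with symbol $\frac i{2\om}[(\om-\iota\om_1)^2-\om_2^2]^{-1}$. The bracket equals $-1$ for $\iota=+$ and $q=|\alpha|^2/2$. It equals $3$ for $\iota=-$ and the mode $\alpha^2e^{2ix\xi}/4$ of $q$. The coefficient is thus
$$\frac i\om\Big(\frac38b_\pm-2a_\pm^2\Big(-\frac14+\frac1{24}\Big)\Big)=\frac{i\gamma_\pm}\om.$$

In these terms, and in $t^{-1}\beta_L|g|^2g$, replace $g$ by $q=Q_{\sqrt T}g$. At each time this costs $O(\e_1^3L^CT^{-1}\ka_{\sqrt T})$. Let $h=\varphi(\xi/2L)\om^{-s}Aq$, so that $\|h\|_\infty\ls\e_1$ and $\|h\|_{H^1}\ls\e_1\sqrt T\ka_{\sqrt T}$. By Lemma \ref{stat},
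$$P_{\le2L}w[q](\cdot-y)=\cD_t(e^{-iy\xi}h)+O_{L^2}(\e_1L^C\langle y\rangle\ka_{\sqrt T}),$$
and both waves are $O(\e_1L^CT^{-1/2})$ in $L^\infty$. Insert this in \eqref{kern}, and use the identity $\cD_th_1\overline{\cD_th_2}\cD_th_3=t^{-1}\cD_t(\om^3h_1\bar h_2h_3)$. Up to an error of the same size as before, the resonant part of $\La^NM_3^L(w)$ becomes $t^{-1}\cD_tk$, with $k=i\gamma_\pm\om^{N+2}\vartheta_L|h|^2h$.

Finally, $\chi\cD_tk=\cD_t(\mathbf 1_{\xi>0}k)+O_{L^2}(\e_1^3L^CT^{-1/2})$. Since $q(0)=0$, the function $\mathbf 1_{\xi>0}k$ lies in $H^1$, with norm $O(\e_1^3L^C\sqrt T\ka_{\sqrt T})$. We apply Lemma \ref{stat} to it, and note that $A^*(\mathbf 1_{\xi>0}k)=i\om^{N-s}\beta_L|q|^2q$.
\end{proof}

\begin{prop}\label{odeprop}
Let $\cR=g(t_2)-g(t_1)-i\int_{t_1}^{t_2}\beta|g|^2g\,\frac{dt}t$. There is $\eta=\eta(s)\in(0,1/6)$ such that, if $\delta\le\eta/2$, then
$$\|\cR\|\ls\e_1^2T^{-\eta},\qquad\|Q_{\sqrt T}\cR\|_\infty\ls\e_1^2c(\sqrt T),\qquad\|g(t_2)-g(t_1)\|_{X_T}\ls\e_1^2\tau^{1/6}.$$
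\end{prop}

\begin{proof}
Let $C=C(s)\ge1$ be as in Lemma \ref{ode}, and set $4\eta=1/(7C+1)$. Then
\begin{equation}\label{sumL}
\sum_L\min(L^{-1/7},L^C\theta)\ls\theta^{4\eta}\quad\text{for }0<\theta\le1.
\end{equation}
The quartic terms and $\mathcal E$ contribute $O(\e_1^2T^{-1/2})$ to $\cR$ in $L^2$. For the cubic terms, \eqref{triv}, Lemma \ref{ode} and \eqref{sumL} with $\theta=T^{-1/4}$ give the first claim.

Now let $R\le\sqrt T$ and $\theta=(R/\sqrt T)^{1/2}$. By \eqref{hol}, \eqref{K1} and Lemma \ref{ode}, the cubic block $L$ contributes to $R^{1/2}K_R(\cR)$ at most a constant times $\e_1^3c(\sqrt T)\min(L^{-1/7}\theta^{-4\delta},L^C\theta)$. Hence
\begin{equation}\label{lowR}
R^{1/2}K_R(\cR)\ls\e_1^2c(\sqrt T)(R/\sqrt T)^\eta\quad\text{for }R\le\sqrt T.
\end{equation}
By \eqref{K3}, this proves the second claim.

For the third claim, \eqref{lip} and \eqref{hol} leave only $\|\cR\|_\infty$ to be bounded. We have $\|\cR\|\ls\e_1^2\tau$ and $K_R(\cR)\ls\e_1^2\tau^{1/3}\ka_R$. In \eqref{K3}, use the latter bound for $R\ge\sqrt T$, and its geometric mean with \eqref{lowR} for $R\le\sqrt T$.
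\end{proof}

We now fix $\delta\le\eta/2$, also below the absolute thresholds required elsewhere.

\section{The interaction with distant waves}\label{seckey}

Summing \eqref{hol} over the dyadic times $T\le R^2$ would lose a factor $\log R$. This section removes that loss.

\begin{prop}\label{lossless}
Let $T\le R^2$ and $\nu=\min(R/\sqrt T,T)^{1/8}$. There is $\eta'>0$ such that, for $t\in I$,
$$K_R(g(t))^2\le K_R(g(T))^2+C\e_1^3\ka_R^2\big(c(T)+\nu^{-\eta'}\big).$$
\end{prop}

We begin with a statement about free waves.

\begin{lem}\label{key}
Let $4\le\nu\le T^{1/8}$, $\ell=\nu^4\sqrt T$ and $\sigma\in\{s,s-1\}$. Let $h$ be independent of time, with $\|h\|_{X_T}\le1$. Let $z=e^{-it\La}z^0$, with $\|z^0\|\le1$ and $\|z^0\|_{L^2(|x|\le\ell)}\le\nu^{-1}$. Then, for every interval $I'\subset[T,2T]$,
$$\Big|\Re\int_{I'}\big\langle\La^\sigma\chi\,dM_3^L(w[h])\La^{-\sigma}z,\,z\big\rangle\,dt\Big|\ls L^C\nu^{-1}.$$
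\end{lem}

\begin{proof}
We treat each component separately. In this proof $w$ stands for $P_{\le2L}w[h]$, and $w_y=w(\cdot-y)$. By \eqref{apr}, $w$, $w^\out$ and $w^\inc$ are $O(L^CT^{-1/2})$ in $L^\infty$. The integral therefore comes from a bilinear form in $z^0$ of norm $O(L^C)$, and we may assume that $z^0=0$ on $|x|\le\ell$. Since all symbols are tame, we can apply $P_{\le CL}$ to an input whenever convenient. Then \eqref{str} bounds $z$ in $L^1(I';L^\infty)$ by $O(LT^{3/4})$.

\smallskip\noindent\emph{Step 1: removing the cutoff.}
By \eqref{comm}, commuting $\La^\sigma$ with $\chi$ costs $O(L^CT^{-1/4})$. Let $\ell_1=\nu^2\sqrt T$. We claim that
\begin{equation}\label{zsmall}
\|z\|_{L^2(I'\times[-2\ell_1,2\ell_1])}\ls T^{1/2}\nu^{-1}.
\end{equation}
Let $\mu_0=\ell/(100T)<1$. By Plancherel in $t$, $(1-P_{\le\mu_0})z$ is $O(\mu_0^{-1/2})$ in $L^\infty_xL^2_t$, so it contributes $O((\ell_1/\mu_0)^{1/2})=O(T^{1/2}\nu^{-1})$. By nonstationary phase, the kernel of $e^{-it\La}P_{\le\mu_0}$ is $O(\mu_0^{-1}x^{-2})$ for $|x|\ge\ell/2$. So $P_{\le\mu_0}z$ contributes $O(T^{1/2}(\mu_0\ell)^{-1})=O(T^{1/2}\nu^{-8})$. This proves \eqref{zsmall}.

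We now replace $\chi\,\La^\sigma dM_3^L(w)$ by $\La^\sigma dM_3^L(w^\out)$. In the representation \eqref{kern}, translations with $|y|>\ell_1$ contribute $O(L^C/\ell_1)$. For $|y|\le\ell_1$, omitting conjugates, the two factors $z$ are multiplied by
$$\chi\,w_{y_1}w_{y_2}-w^\out_{y_1}w^\out_{y_2}.$$
On $|x|\le2\ell_1$ this is $O(L^CT^{-1})$, and by \eqref{zsmall} it contributes $O(L^C\nu^{-1})$. On $|x|>2\ell_1$ its $L^2$ norm is $O(L^CT^{-1/2}\ell_1^{-1/2})$, by Lemma \ref{inout}. That region contributes $O(L^CT^{1/4}\ell_1^{-1/2})=O(L^C\nu^{-1})$.

From now on we write $w$ for $w^\out$. What remains is a sum of translation invariant forms
\begin{equation}\label{form}
\Re\,i\int_{I'}\int_{\sum\iota_j\xi_j=\xi_4}\mathfrak a(\xi)\,\hat w(\xi_1)^{(\iota_1)}\hat w(\xi_2)^{(\iota_2)}\hat z(\xi_3)^{(\iota_3)}\overline{\hat z(\xi_4)}\,d\xi\,dt,
\end{equation}
where $\mathfrak a$ is tame and, by \eqref{M3}, real. The integrand depends on time only through $e^{it\Phi}$, with $\Phi=\om(\xi_4)-\sum_{j\le3}\iota_j\om(\xi_j)$. If $\sum\iota_j\ne1$, we integrate in time using \eqref{nonres} and get $O(L^CT^{-1})$. Up to exchanging $\xi_1$ and $\xi_2$, two cases are left.

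\smallskip\noindent\emph{Step 2: the signs $(+,-,+)$.}
Because $\mathfrak a$ is real, taking the real part in \eqref{form} replaces it by $\frac12(\mathfrak a(\xi_1,\xi_2,\xi_3,\xi_4)-\mathfrak a(\xi_2,\xi_1,\xi_4,\xi_3))$. This vanishes when $\xi_1=\xi_2$, since then $\xi_3=\xi_4$. It is therefore $v(\xi_1)-v(\xi_2)$ times a tame symbol. So the two factors $z$ are multiplied by translates of
$$\Xi_y=(v(D)w_y)\bar w-w_y\overline{v(D)w}.$$
Split $h=Q_Th+(h-Q_Th)$. The second part is $O(T^{-1/2})$ in $L^2$, so its contribution to $\|\Xi_y\|$ is $O(L^CT^{-1})$. For the first part, let $\tilde J=x-tv(D)$. Then $t\,\Xi_y=w_y\overline{\tilde Jw}-(\tilde Jw_y)\bar w$ and $\|\tilde Jw_y\|\ls T^{1/2}+|y|$. Altogether $\|\Xi_y\|\ls L^CT^{-1}\langle y\rangle$, and \eqref{form} is $O(L^CT^{-1/4})$.

\smallskip\noindent\emph{Step 3: the signs $(+,+,-)$.}
With $p=\xi_1-\xi_3$ and $q=\xi_2-\xi_3$,
$$\Phi=pq\int_0^1\!\!\int_0^1\om''(\xi_3+\theta_1p+\theta_2q)\,d\theta_1d\theta_2,$$
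and the double integral is $\gtrsim L^{-3}$. Let $\mu=\nu/\sqrt T$, and insert
$$1=\varphi(\tfrac p\mu)+(1-\varphi(\tfrac p\mu))\varphi(\tfrac q\mu)+(1-\varphi(\tfrac p\mu))(1-\varphi(\tfrac q\mu)).$$
In the last piece we integrate in time. The function $(1-\varphi(p))/p$ is in $H^1$, so its Fourier transform is integrable. Hence the new symbol has a kernel of $L^1$ norm $O(L^C\mu^{-2})$, and the piece is $O(L^C\mu^{-2}T^{-1})=O(L^C\nu^{-2})$.

Each of the other two pieces has the form
$$\int_{I'}\int k(y)\int P_{\le\mu}(w_{y_1}\bar z_{y_3})\,w_{y_2}\bar z\,dx\,dy\,dt,\qquad\int\langle\mu y\rangle|k|\,dy\ls L^C.$$
The region $|y|>\ell/8$ contributes $O(L^C(\mu\ell)^{-1})=O(L^C\nu^{-5})$. It thus suffices to prove
\begin{equation}\label{sep}
\|P_{\le\mu}(w_y\bar z)\|\ls L(\mu/\ell)^{1/2}=L\nu^{-3/2}T^{-1/2}\quad\text{for }|y|\le\ell/4.
\end{equation}
Up to a constant, the Fourier transform of $w_y\bar z$ at a point $|p|\le2\mu$ equals
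$$\big\langle e^{-it(\om(D+p)-\om(D))}P_{\le CL}\big(e^{-ipx}w_y(0)\big),\,z^0\big\rangle.$$
The first derivative of the phase $t(\om(\xi+p)-\om(\xi))$ is at most $4T\mu\le\ell/4$, and its higher derivatives are $O(T\mu)$. So the multiplier has kernel $O(Lx^{-2})$ for $|x|\ge\ell/2$. Moreover, $z^0$ vanishes on $|x|\le\ell$, and $\|w_y(0)\|_{L^2(|x|\ge\ell/2)}\ls K_\ell(h)\ls\ell^{-1/2}$. The Fourier transform is therefore $O(L\ell^{-1/2})$, which gives \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lossless}]
If $\nu<4$, the claim follows from \eqref{hol}. Assume $\nu\ge4$. Since $m\ge\sqrt T$, \eqref{zeq} and \eqref{Yb} show that $\zeta(t)$ differs by $O(\e_1^2\ka_Rc(T))$ from
$$\tilde\zeta(t)=\zeta(T)+\Pi\int_T^t\sum_{L\le m}Y_3^L\,dt'.$$
We differentiate $\|\tilde\zeta\|^2$, and use $\Pi\tilde\zeta=\tilde\zeta$ and \eqref{Yb}. This gives
\begin{equation}\label{energy}
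\|\zeta(t)\|^2=\|\zeta(T)\|^2+2\sum_{L\le m}\Re\int_T^t\langle Y_3^L,\zeta\rangle\,dt'+O(\e_1^3\ka_R^2c(T)).
\end{equation}
By \eqref{Y}, $\langle Y_3^L,\zeta\rangle$ is made up of the expressions in Lemma \ref{key}, with $h=g_1+\theta(g-g_1)$, $\sigma=s-j$ and $z^0=\cF^{-1}A_j\zeta_j$. Here, however, $h$ and $z^0$ depend on time.

We first check the localization of $z^0$. Note that $\ell=\nu^4\sqrt T\le\nu^{-4}R$. Let $k$ be supported in $|x|\le\ell$, with $\|k\|=1$. Since $\zeta_0=-R^{-1}\p_\xi\zeta_1$ and $A^*\hat k\in H^1_0$,
$$|\langle A\zeta_0,\hat k\rangle|=R^{-1}|\langle\zeta_1,\p_\xi A^*\hat k\rangle|\ls\e_1\ka_R\,\ell/R.$$
By \eqref{A1}, and by \eqref{K4} at time $0$,
$$\|\cF^{-1}A_1\zeta_1\|_{L^2(|x|\le\ell)}\ls R^{-1}\big(\ell K_\ell(g_1)+\|g_1\|\big)\ls\e_1\ka_R(\ell/R)^{1/2-\delta}.$$
Both bounds are $O(\e_1\ka_R\nu^{-1})$.

Divide $[T,t]$ into $\lceil\nu^{1/2}\rceil$ equal intervals, and on each of them freeze $h$ and $z^0$ at the left endpoint. By Proposition \ref{odeprop}, \eqref{hol} and \eqref{apr}, the total error is $O(\e_1^4\ka_R^2L^C\nu^{-1/12})$. Lemma \ref{key} applies on each interval. Combining the result with \eqref{Yb}, we get
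$$\Big|\Re\int_T^t\langle Y_3^L,\zeta\rangle\,dt'\Big|\ls\e_1^4\ka_R^2\min(L^{-1/7},L^C\nu^{-1/12}).$$
Sum over $L$ as in \eqref{sumL}, and insert the result in \eqref{energy}.
\end{proof}

\section{The remaining estimates}\label{secend}

\subsection{Closing the bootstrap}
We prove Proposition \ref{boot}. Let $\e_2=\e+\e_1^{3/2}$. The factors $c(T)+\nu^{-\eta'}$ have a sum over $T\le R^2$ which is bounded uniformly in $R$. Proposition \ref{lossless} thus gives $K_R(g(t))\ls\e_2R^{-1/2}c(R)$ on these time intervals. For $T>R^2$ we use \eqref{hol}, where $\ka_R(T)$ now grows geometrically in $T$. Hence
\begin{equation}\label{Kfin}
K_R(g(t))\ls\e_2\ka_R(t)\quad\text{for all }R\ge1,\ t\le t_*.
\end{equation}

For the other norms we use an integrating factor. If $y(t)=y(T)+i\int_T^t\theta y+\mathcal S(t)$ on $I$, with $\theta$ real and $|\theta|\ls1/T$, then
\begin{equation}\label{IF}
\big|y(t)-e^{i\int_T^t\theta}y(T)\big|\ls|\mathcal S(t)|+T^{-1}\int_T^t|\mathcal S|.
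\end{equation}
With Proposition \ref{odeprop}, this gives $\|g(t)\|\le\|g(T)\|+C\e_1^2T^{-\eta}$, and so $\|g(t)\|\ls\e_2$.

Next let $Q=Q_{\sqrt T}$ and $q=Qg$. By \eqref{K2} and Hardy's inequality,
$$Q(\beta|g|^2g)-\beta|q|^2q=Q\big(\beta|g|^2g-\beta|q|^2q\big)-(1-Q)(\beta|q|^2q)$$
is $O(\e_1^2T^{1/4}K_{\sqrt T}(g))=O(\e_1^3c(\sqrt T))$ in $L^\infty$. So Proposition \ref{odeprop} and \eqref{IF} give $\|q(t)\|_\infty\le\|q(T)\|_\infty+C\e_1^2c(\sqrt T)$. By \eqref{K2} and \eqref{Kfin}, passing from $Q_{\sqrt T}$ to $Q_{\sqrt{2T}}$ at time $2T$ costs $O(\e_2c(\sqrt T))$. These errors are summable in $T$. Finally, $\|g-q\|_\infty\ls\e_2$ by \eqref{K3}. Thus $\|g(t)\|_\infty\ls\e_2$. This proves Proposition \ref{boot}, and with it \eqref{glob}. From now on $\e_1\approx\e$.

\subsection{Pointwise decay at the endpoint regularity}
We remove the loss $\la^{6\delta}$ from \eqref{apr}. Let $R\le\sqrt t$ be dyadic, and write $g(t)$ as $g(R^2)$ plus its increments on the dyadic intervals with $R^2\le T\le t$. By \eqref{hol} and \eqref{K1}, the blocks with $L\ge\la_R/100$ contribute $O(\e^3\la_R^{-1/7}\ka_R(t))$ to $K_R(g(t)^R)$.

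For $L<\la_R/100$, only $(1-P_{\le\la_R/4})\chi$ contributes to frequencies above $\la_R$. All Sobolev norms of this function decay rapidly in $\la_R$. By \eqref{apr}, these blocks contribute $O(\e^3T^{-1/2})$ in $L^2$ on each interval, and $\mathcal E$ contributes $O(\e^2T^{-1/2})$. Taking $\delta\le1/42$, we obtain
$$K_R(g(t)^R)\ls\e R^{-1/2}c(R)+\e^3\la_R^{-1/7}\ka_R(t)+\e^2R^{-1}\ls\e R^{-1/2}c(R).$$
Lemma \ref{disp} and \eqref{K1} now give $\|\La^rw\|_\infty\ls\e t^{-1/2}$ for $0\le r\le s-3/2$. Since $\chi\overrightarrow{B^r\psi}=(\chi+\cK)\La^rw$, the local bound in \eqref{apr} shows that $B^r\psi$ decays at the same rate. Lastly, by \eqref{N2},
$$\|B^r(\phi-\psi)\|_\infty\ls\|\phi-\psi\|_{H^{s-1/2}}\ls\e^2t^{-1/2}.$$
This proves Theorem \ref{main}(i).

\subsection{The Sobolev norms}
Let $y(t)=\|\om^{N-s}g(t)\|$. By \eqref{N2} and \eqref{phiw}, $y(t)\approx_N\|\phi(t)\|_{H^N}$. We measure the terms of \eqref{dtg} in this norm. By \eqref{M1}, the block $\cC_3^L(g)$ is $O(T^{-1}L^{-9/10}y)$, and so is $t^{-1}\beta_L|g|^2g$. The terms $M_4$ and $M_5$ are $O(T^{-3/2}y)$. Also, $\|E\|_{H^N_+}\ls T^{-1/2}c(T)y$.

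By Lemma \ref{loc}, $y(t)^2\ls_Ny(T)^2+T^{-1}\int_T^ty^2$, so that $y(t)\ls_Ny(T)$ on $[T,2T]$. Now use Lemma \ref{ode} for $L$ below a small power of $T$, and the preceding bounds for all other terms. For some $\eta_N>0$ we get
$$\|\om^{N-s}\cR\|\ls_N(T^{-\eta_N}+c(T))(y(T)+\e).$$
By \eqref{IF}, $y(2T)+\e\le(1+C_N(T^{-\eta_N}+c(T)))(y(T)+\e)$. The product over $T$ converges, which proves Theorem \ref{main}(ii).

\subsection{Asymptotics}
Let $\Theta(t)=\int_1^t\beta|g|^2\,dt'/t'$. By Proposition \ref{odeprop} and \eqref{IF}, $e^{-i\Theta}g$ converges in $L^2$, at the rate $\e^2t^{-\eta}$, to some $g_\infty$ with $\|g_\infty\|_\infty\ls\e$. Hence $\Theta-\beta|g_\infty|^2\log t$ converges in $L^2$, at the same rate, to some real $\Theta_\infty$. With $W=\om^{-s}e^{i\Theta_\infty}g_\infty$, we obtain Theorem \ref{main}(iii) for $\psi$. Interpolating the two bounds in \eqref{N2} gives $\|\phi-\psi\|_{H^s}\ls\e^2t^{-1/6}$. Moving the initial time back to $0$ multiplies $W$ by $e^{-i\om}$ and adds an error $O(\e^3/t)$. The proof of Theorem \ref{main} is complete.

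\subsection{Optimality}
We prove Theorem \ref{sharp}. If $1/\varrho\in L^2$, then monotonicity and Cauchy-Schwarz give $\|h\|_{\cB^s}\ls\|h\|_{H^s(\varrho)}$. So sufficiency follows from Theorem \ref{main}.

Conversely, assume \eqref{dec}. Let $u_0\in C_c^\infty$ be real, with the required parity. Apply \eqref{dec} to the data $(\epsilon u_0,0)$, divide by $\epsilon$, and let $\epsilon\to0$ at fixed $t$. The quotient converges in $H^1$ to the linear solution, so
$$\|\cos(tB)u_0\|_\infty\ls t^{-1/2}\|u_0\|_{H^s(\varrho)}.$$
Let $f=\cU^{-1}u_0$. By \eqref{fold}, Lemmas \ref{loc} and \ref{stat}, and density, we have $\cos(tB)u_0=\Re\cD_tf_++o_{L^2}(1)$ on $x>1$. Fix a compact interval $I\subset(0,\infty)$, integrate the square over $x/t\in v(I)$, and let $t\to\infty$. The Riemann-Lebesgue lemma gives $\int_I|f_+|^2\ls\|u_0\|_{H^s(\varrho)}^2\int_I\om^{-3}$. Therefore
\begin{equation}\label{nec}
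\om(\xi)^{3/2}\Big|\int\mathsf t(\xi)e_-(x,\xi)u_0(x)\,dx\Big|\ls\|u_0\|_{H^s(\varrho)}\quad\text{for all }\xi>0.
\end{equation}
By linearity, this extends to complex $u_0$.

Fix $0\le h_0\in C_c^\infty(0,1)$ with $\int h_0=1$, and finitely many $\alpha_j\ge0$. Take $u_0=e^{ix\xi}\sum_{j\ge1}\alpha_jh_0(x-j)$ on $x>0$, extended with the required parity (evenly in the generic case). By \eqref{jost} and \eqref{scat}, the integral in \eqref{nec} equals $(1+O(1/\xi))\sum\alpha_j$. For all large $\xi$, it follows that
$$\xi^{3/2}\sum_j\alpha_j\ls\xi^s\Big(\sum_j\varrho(j)^2\alpha_j^2\Big)^{1/2}.$$
Letting $\xi\to\infty$ gives $s\ge3/2$. Fixing $\xi$, taking $\alpha_j=\varrho(j)^{-2}$ for $j\le n$, and letting $n\to\infty$ gives $\sum\varrho(j)^{-2}<\infty$. Hence $1/\varrho\in L^2$. \qed

\end{document}
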